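# On Truthful Heterogeneous Two-Facility Location with Optional Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heterogeneous two-facility location problem in which agents have known positions on the real line, privately approve one or both facilities, and travel to the closest facility they approve. The best approximation of the social cost achievable by a deterministic strategyproof mechanism was known to lie between $2$ and $2.75$. We show that it is exactly $2$. Our mechanism runs in polynomial time and uses the positions alone to reserve one site on each side of the median agent. A topological argument shows that some such pair of sites is good for all preference profiles at once. We also improve the upper bound for general metric spaces from $3$ to $1+\sqrt2$, which proves a conjecture of Li, Lu, Yao and Zhang, and we show that with three facilities even randomized mechanisms have an approximation ratio at least linear in the number of agents.

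## 1 Introduction

In the basic truthful facility location problem, a planner must place a public facility so that it serves a set of agents well, while relying on information that the agents may misreport. Procaccia and Tennenholtz [2009] proposed to measure the loss caused by these incentives through the approximation ratio. Many variants have since been examined in this way; see the survey of Chan et al. [2021].

In *heterogeneous* variants, the facilities differ and the agents have preferences over them. Consider two clinics that accept different insurance plans. The planner knows where the residents live but not which clinics they can use, and each resident visits the nearest clinic that accepts her. Yuan et al. [2016] introduced this model as the *Min variant with optional preferences*.

For the social cost on the line, Yuan et al. proved a lower bound of $2$ for deterministic strategyproof mechanisms and an upper bound of $n/2+1$, where $n$ is the number of agents. Li et al. [2020] reduced the upper bound to $2.75$ and obtained a bound of $3$ for general metric spaces. They left the remaining gap open. They also showed that the ratio of their mechanism on the line is at least $1+\sqrt2$, and conjectured that this value is exact. In this paper we close the gap on the line and prove the conjecture.

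### 1.1 Our contribution

Our approach resembles the one that Kanellopoulos, Voudouris and Zhang [2023] took in a different model, with a discrete line and additive costs. They use the public positions to commit, before reading any preference, to a structure that performs well against *every* preference profile. In particular, their $\alpha$-LEFT-RIGHT mechanisms cut the line at a fixed point, and the reports only choose among a few predetermined locations on the two sides of the cut.

The mechanism of Li et al., which we call TWO-MEDIANS, also commits to two sites and then assigns the facilities to them optimally. Its weakness is that the sites are optimized for a single profile, in which everyone approves both facilities. Moreover, on the line its sites are positions of agents, and we will see that such sites cannot guarantee a ratio of $2$.

Our mechanism, SAFE-LEFT-RIGHT (SLR), keeps their assignment step but selects the sites against the worst case. It cuts the line at the median agent and reserves a site, possibly unoccupied, on each side. The main step is to show that some pair of sites is within a factor of $2$ of the optimum for all preferences. We classify the solutions that could beat a pair of sites by the directions in which they pull the two sites, show that certain combinations of directions cannot occur together, and apply the Knaster–Kuratowski–Mazurkiewicz lemma.

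We then show that TWO-MEDIANS is $(1+\sqrt2)$-approximate in every metric space. Table 1 summarizes these bounds. Finally, for three or more facilities, we prove a lower bound of $(n-4)/6$ that holds even for randomized mechanisms.

| | Lower bound | Upper bound |
|---|---|---|
| Line | $2$ | $\mathbf{2}$ ($2.75$) |
| General metric spaces | $2$ | $\mathbf{1+\sqrt2}$ ($3$) |

*Table 1: Deterministic strategyproof mechanisms for two facilities and the social cost. New bounds are in bold, with the previous bounds of Li et al. [2020] in parentheses. The lower bound is due to Yuan et al. [2016].*

### 1.2 Related work

The closest papers are those of Yuan et al. [2016] (see also the journal version by Chen et al. [2020]) and Li et al. [2020]. Sha et al. [2025] studied the same model with $k\ge3$ facilities. Among other results, they proved a lower bound of $n/4$ for the social cost of deterministic mechanisms. Section 5 extends this linear barrier to randomized ones.

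Serafino and Ventre [2016] considered agents on a discrete line who pay their *total* distance from the facilities they approve. Kanellopoulos et al. [2023] gave the first constant bound for the social cost of deterministic mechanisms in that model, and Kanellopoulos and Voudouris [2026] obtained the tight bound of $4/3$. There, the facilities interact because they must occupy different nodes. Here, they interact because one can substitute for the other. Optional preferences have also been studied for locating a bridge [Geng et al., 2026].

When the two facilities are identical and the positions are private, deterministic mechanisms cannot achieve a sublinear ratio [Lu et al., 2010; Fotakis and Tzamos, 2014]. Knowledge of the positions is therefore essential for constant bounds.

## 2 Preliminaries

An instance $I$ has a set $N$ of $n$ agents and $k$ facilities in a metric space with distance $d$. Unless stated otherwise, $k=2$ and the space is the real line. Agent $i$ has a publicly known *position* $x_i$ and a private nonempty set $A_i\subseteq\{1,\dots,k\}$ of facilities that she *approves*.

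A *solution* $\mathbf z=(z_1,\dots,z_k)$ specifies a point for each facility. Several agents, or several facilities, may share a point. The cost of agent $i$ and the *social cost* are
$$\mathrm{cost}_i(\mathbf z|I)=\min_{j\in A_i}d(x_i,z_j),\qquad \mathrm{SC}(\mathbf z|I)=\sum_{i\in N}\mathrm{cost}_i(\mathbf z|I).$$
We write $\mathrm{SC}^*(I)$ for the optimal social cost.

A *mechanism* $M$ maps instances to solutions. It is *strategyproof* if
$$\mathrm{cost}_i(M(I)|I)\le \mathrm{cost}_i(M(I')|I)$$
whenever $I'$ differs from $I$ only in the set of agent $i$. Its *approximation ratio* is the smallest $\rho$ such that $\mathrm{SC}(M(I)|I)\le\rho\cdot\mathrm{SC}^*(I)$ for all $I$. Mechanisms are deterministic except in Section 5, where both definitions refer to expected costs.

We use one classical result without proof.

**Lemma 2.1** (Knaster, Kuratowski and Mazurkiewicz [1929]). *Let $T$ be a triangle with vertices $v_0,v_1,v_2$, covered by closed sets $C_0,C_1,C_2\subseteq T$. Suppose that $v_i\in C_i$ for each $i$, and that each side $v_iv_j$ is contained in $C_i\cup C_j$. Then $C_0\cap C_1\cap C_2\neq\varnothing$.*

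## 3 A 2-approximation strategyproof mechanism for the line

We first need a way to compare two solutions $\mathbf z$ and $\mathbf o$ without knowing the preferences. Define the *excess* at a point $x$, and the total excess, by
$$e(x;\mathbf z,\mathbf o)=\max_{j\in\{1,2\}}\big(|x-z_j|-2|x-o_j|\big),\qquad E(\mathbf z,\mathbf o)=\sum_{i\in N}e(x_i;\mathbf z,\mathbf o).$$
The facility that an agent uses in $\mathbf o$ is also available to her in $\mathbf z$. Hence, whatever the preferences are,
$$\mathrm{SC}(\mathbf z|I)\le 2\,\mathrm{SC}(\mathbf o|I)+E(\mathbf z,\mathbf o).\tag{1}$$

Let $m$ be the position of the leftmost median agent of $N$. A *reference pair* is a pair $\mathbf o=(o_1,o_2)$ of agent positions with $o_1\le m\le o_2$. Let $W=1+\max_i x_i-\min_i x_i$. The mechanism picks a pair of *sites* from the triangle
$$T=\{(s_1,s_2):\ s_1\le m\le s_2,\ \ s_2-s_1\le W\}.$$
For a pair of sites $\mathbf s$, let $Z(\mathbf s)=\{s_1,s_2\}^2$ be the set of solutions that use only these sites. We say that $\mathbf s$ *covers* $\mathbf o$ if $E(\mathbf z,\mathbf o)\le0$ for some $\mathbf z\in Z(\mathbf s)$. We call $\mathbf s$ *safe* if it covers every reference pair. Safety depends only on the positions, and Theorem 3.5 shows that a safe pair always exists.

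> **Mechanism 1: SAFE-LEFT-RIGHT (SLR)**
>
> **Input:** Instance $I$. **Output:** Solution $\mathbf z$.
>
> 1. $\mathbf s\gets$ the lexicographically smallest safe pair in $T$.
> 2. $\mathbf z\gets$ a solution in $Z(\mathbf s)$ of minimum social cost for the reported preferences, with ties broken by a fixed order.

Li et al. proved that the second step is strategyproof for their sites. The choice of sites plays no role in this fact, as the following short proof shows.

**Theorem 3.1.** *In any metric space, choosing two sites from the positions alone and then applying step 2 is strategyproof. In particular, SLR is strategyproof.*

*Proof.* Let $a\le b$ be the distances of agent $i$ from the two sites. For any approval set, her cost in any solution of $Z(\mathbf s)$ is $a$ or $b$.

Suppose that she gains by changing $I$ to $I'$, so that the output changes from $\mathbf z$ to $\mathbf z'\ne\mathbf z$. Her true cost is then $b$ in $\mathbf z$ and $a$ in $\mathbf z'$. Therefore
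$$\mathrm{SC}(\mathbf z|I')\le\mathrm{SC}(\mathbf z|I)\le\mathrm{SC}(\mathbf z'|I)\le\mathrm{SC}(\mathbf z'|I')\le\mathrm{SC}(\mathbf z|I').$$
So $\mathbf z$ and $\mathbf z'$ are tied in both instances. A fixed order cannot favor $\mathbf z$ in one and $\mathbf z'$ in the other. ∎

We now work towards the existence of a safe pair. Fix $\mathbf s\in T$, and let $\delta(x)=\min\{|x-s_1|,|x-s_2|\}$. For a point $u$, let $\hat u$ be a site nearest to $u$. For a pair $\mathbf o$, let $\hat{\mathbf o}=(\hat o_1,\hat o_2)\in Z(\mathbf s)$. The first part of the next lemma is the standard estimate for moving a facility to its nearest site.

**Lemma 3.2.** *For all points $x$ and $u$:*

*(a) $|x-\hat u|-2|x-u|\le\delta(x)$.*

*(b) If a site lies in the closed interval between $x$ and $u$, then $|x-\hat u|-2|x-u|\le-\delta(x)$.*

*Proof.* For either site $s$ we have $|x-\hat u|\le|x-u|+|u-s|$. For (a), take the site nearest to $x$, so that $|u-s|\le|x-u|+\delta(x)$. For (b), take the site between $x$ and $u$, so that $|u-s|=|x-u|-|x-s|\le|x-u|-\delta(x)$. ∎

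With respect to $\mathbf s$, we call a reference pair $\mathbf o$

- *outer* if $o_1\le s_1$ and $o_2\ge s_2$;
- *inner* if $o_1\ge s_1$ and $o_2\le s_2$;
- *left* if $o_1\le s_1$ and $o_2\le s_2$;
- *right* if $o_1\ge s_1$ and $o_2\ge s_2$.

Every reference pair has at least one of these types. The next two lemmas restrict which types can be uncovered at the same time.

**Lemma 3.3.** *If $\mathbf p$ is inner and $\mathbf o$ is outer, then $\mathbf s$ covers at least one of them.*

*Proof.* If $x\in[s_1,s_2]$, then a site lies between $x$ and each $o_j$. Otherwise, a site lies between $x$ and each $p_j$. By Lemma 3.2, one of $e(x;\hat{\mathbf p},\mathbf p)$ and $e(x;\hat{\mathbf o},\mathbf o)$ is at most $-\delta(x)$, and the other is at most $\delta(x)$. Summing over the agents gives $E(\hat{\mathbf p},\mathbf p)+E(\hat{\mathbf o},\mathbf o)\le0$. ∎

A left pair and a right pair can both be uncovered, for example when most agents are midway between the sites. The key fact is that every outer pair is then covered.

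**Lemma 3.4.** *If $\mathbf p$ is left, $\mathbf q$ is right and $\mathbf o$ is outer, then $\mathbf s$ covers at least one of them.*

*Proof.* Suppose first that $s_1=s_2$. For every $x$, this site lies between $x$ and both points of $\mathbf p$, or between $x$ and both points of $\mathbf q$. As in the previous proof, we get $E(\hat{\mathbf p},\mathbf p)+E(\hat{\mathbf q},\mathbf q)\le0$.

Otherwise, translate and scale so that $\mathbf s=(0,1)$. Then
$$p_1\le0\le q_1\le m\le p_2\le1\le q_2,\qquad \mathbf o=(-a,1+b)\ \text{ with }a,b\ge0.$$
Let
$$\gamma=\max\{q_1-\tfrac12,0\},\qquad \eta=\max\{\tfrac12-p_2,0\}.$$
Both are at most $1/2$, and at most one of them is positive because $q_1\le p_2$.

Reflecting the line about $1/2$ and exchanging the two coordinates of every pair swaps the roles of $\mathbf p$ and $\mathbf q$, of $a$ and $b$, and of $\gamma$ and $\eta$. We may therefore assume that
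$$a+\gamma\le b+\eta.\tag{2}$$
Let $c=\min\{q_1,1/2\}$, and choose $t\in[0,1]$ such that
$$ta=(1-t)c.\tag{3}$$
We compare $\mathbf p$ with $\hat{\mathbf p}$, and we compare both $\mathbf q$ and $\mathbf o$ with the solution $\mathbf s=(0,1)$. The excesses are
$$\begin{aligned}
P(x)&=e(x;\hat{\mathbf p},\mathbf p),\\
Q(x)&=\max\{\,|x|-2|x-q_1|,\ \ |x-1|-2|x-q_2|\,\},\\
O(x)&=\max\{\,|x|-2|x+a|,\ \ |x-1|-2|x-1-b|\,\}.
\end{aligned}$$
We claim that, for every real $x$,
$$P(x)+(1-t)\,Q(x)+t\,O(x)\le0.\tag{4}$$

**Case 1: $x=-r$ with $r\ge0$.**

- By Lemma 3.2(a), $P(x)\le r$.
- The two terms of $Q(x)$ are at most $-r-2q_1$ and $-r-1$, so $Q(x)\le-r-2c$.
- The two terms of $O(x)$ are at most $-r+2a$ and $-r-1$, so $O(x)\le-r+2a$.

The left side of (4) is at most $-2(1-t)c+2ta$, which is $0$ by (3).

**Case 2: $0\le x\le1$.** Let $g=\min\{x,\,1-x-2\eta\}$.

- We have $P(x)\le g$. If $\eta=0$, this is Lemma 3.2(a). If $\eta>0$, then $p_1\le p_2=1/2-\eta$ and $\hat{\mathbf p}=(0,0)$. Each term $x-2|x-p_j|$ is then at most $x$, and also at most $2p_j-x\le1-x-2\eta$.
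- We have $Q(x)\le-g+2c$. The first term is at most $2q_1-x\le2q_1-g$, and also at most $x\le1-g$. The second term is at most $-(1-x)\le-g$.
- We have $O(x)\le-g-2a$. The first term equals $-x-2a$. The second equals $-(1-x)-2b$, which is at most $-(1-x-2\eta)-2a$ by (2).

The left side of (4) is at most $2(1-t)c-2ta=0$.

**Case 3: $x=1+r$ with $r\ge0$.** By Lemma 3.2(b), $P(x)\le-r$. Moreover,
$$Q(x)\le\max\{2\gamma-r,\ r\},\qquad O(x)=\max\{-1-r-2a,\ r-2|r-b|\}.$$

- If $r\ge\gamma$, then $Q(x)\le r$ and $O(x)\le r$, and (4) follows.
- If $r<\gamma$, then $\gamma>0$, so $\eta=0$ and $c=1/2$. By (2), $b-r\ge a$, and thus $O(x)\le r-2a$. Since $2\gamma\le1$, we also have $Q(x)\le r+2c$. The left side of (4) is again at most $2(1-t)c-2ta=0$.

This proves (4). Summing it over the agents yields
$$E(\hat{\mathbf p},\mathbf p)+(1-t)\,E(\mathbf s,\mathbf q)+t\,E(\mathbf s,\mathbf o)\le0,$$
so the three total excesses cannot all be positive. ∎

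These two lemmas let us show that the mechanism is well defined.

**Theorem 3.5.** *For any positions, $T$ contains a safe pair. A lexicographically smallest one exists, and for rational positions it can be computed in polynomial time.*

*Proof.* For a reference pair $\mathbf o$, let $V_{\mathbf o}(\mathbf s)=\min_{\mathbf z\in Z(\mathbf s)}E(\mathbf z,\mathbf o)$. This is a continuous function of $\mathbf s$, and there are finitely many reference pairs.

Suppose that no pair in $T$ is safe. Then $\max_{\mathbf o}V_{\mathbf o}$ is positive on the compact set $T$, so it is at least some $\varepsilon>0$ there. Say that $\mathbf o$ *beats* $\mathbf s$ if $V_{\mathbf o}(\mathbf s)\ge\varepsilon$, and define
$$\begin{aligned}
C_0&=\{\mathbf s\in T:\text{ an outer pair beats }\mathbf s\},\\
C_1&=\{\mathbf s\in T:\text{ a left pair or an inner pair beats }\mathbf s\},\\
C_2&=\{\mathbf s\in T:\text{ a right pair beats }\mathbf s\}.
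\end{aligned}$$
These sets cover $T$. Each is closed, since it is a finite union of sets defined by weak inequalities between continuous functions.

The vertices of $T$ are $v_0=(m,m)$, $v_1=(m,m+W)$ and $v_2=(m-W,m)$. We check the boundary conditions of Lemma 2.1.

- Every reference pair is outer at $v_0$, left at $v_1$, and right at $v_2$.
- On the side $v_0v_1$ we have $s_1=m$, so every reference pair is outer or left.
- On the side $v_0v_2$ we have $s_2=m$, so every reference pair is outer or right.
- On the side $v_1v_2$ we have $s_2-s_1=W$, so no reference pair is outer.

Hence some $\mathbf s$ lies in $C_0\cap C_1\cap C_2$. It fails to cover an outer pair, a right pair, and a pair that is inner or left. This contradicts Lemma 3.3 or Lemma 3.4, so a safe pair exists.

For the computation, fix one of the $O(n^2)$ reference pairs and one of the four ways of assigning facilities to sites. As a function of $\mathbf s$, the total excess is a sum of $n$ terms, each the maximum of four affine functions. It is therefore convex, and affine on each of the $O(n^2)$ cells of an arrangement of $O(n)$ lines. The set where it is nonpositive is thus described by $O(n^2)$ linear inequalities, which can be listed in polynomial time.

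It follows that the safe pairs form a finite union of compact convex polygons, possibly degenerate, whose constraints come from $O(n^4)$ known lines, including the sides of $T$. The lexicographically smallest safe pair exists and is the intersection of two of these lines. It suffices to test all such intersections. ∎

We can now bound the approximation ratio.

**Theorem 3.6.** *The approximation ratio of SLR is at most $2$.*

*Proof.* Take an optimal solution for $I$, and partition the agents into sets $N_1$ and $N_2$ according to the facility they use. The minimizers of $u\mapsto\sum_{i\in N_j}|x_i-u|$ form an interval whose endpoints are agent positions, or the whole line if $N_j$ is empty. Let $o_j$ be the minimizer closest to $m$. Then $o_j$ is an agent position, and $\mathbf o=(o_1,o_2)$ is also optimal.

If $o_j>m$, this convex function is strictly decreasing just to the right of $m$, so more than half of the agents in $N_j$ are strictly to the right of $m$. Since $m$ is a median of $N$, this cannot hold for both values of $j$. Symmetrically, we cannot have both $o_1<m$ and $o_2<m$.

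So $\mathbf o$ is a reference pair, after renaming the facilities if necessary. Renaming does not change $Z(\mathbf s)$. As $\mathbf s$ is safe, some $\mathbf z\in Z(\mathbf s)$ has $E(\mathbf z,\mathbf o)\le0$, and (1) gives $\mathrm{SC}(\mathbf z|I)\le2\,\mathrm{SC}^*(I)$. The output of SLR is at least as good as $\mathbf z$. ∎

Unoccupied sites are necessary for this guarantee. Place $20$ agents at $0$, five agents at $1$, and two agents at $4$.

- Suppose that the agents at $4$ approve only facility $2$ and all others approve only facility $1$. The optimum is $5$. The sites $(0,1)$ give $11$, the sites $(0,0)$ give $13$, and occupied sites that exclude $0$ give at least $20$.
- The only remaining pair of occupied sites is $(0,4)$. If the agents at $1$ switch to approving only facility $2$, then this pair gives $13$, while the optimum is $6$.

In contrast, the pair $(0,2)$ is safe for these positions.

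To finish the section, we recall why no mechanism does better.

**Theorem 3.7** (Yuan et al. [2016]). *No deterministic strategyproof mechanism has approximation ratio smaller than $2$.*

*Proof.* Consider a strategyproof mechanism with ratio $\rho\le2$. In instance $I$, there are $h>2$ agents at $0$ who approve only facility $2$, and two agents, at $-1$ and $1$, who approve both. Since $\mathrm{SC}^*(I)\le1$, the output satisfies $|z_2|\le2/h$. By symmetry, assume that $z_1\ge0$. The agent at $-1$ then has cost at least $1-2/h$.

Let $I'$ be the instance in which she approves only facility $1$. Again $\mathrm{SC}^*(I')\le1$, so the output $\mathbf z'$ satisfies $|z'_2|\le2/h$. Strategyproofness gives $|z'_1+1|\ge1-2/h$. Hence
$$\rho\ge\mathrm{SC}(\mathbf z'|I')\ge|z'_1+1|+\min\{|z'_1-1|,\ 1-2/h\}\ge2-4/h,$$
and $h$ can be arbitrarily large. ∎

## 4 A tight bound for TWO-MEDIANS in general metric spaces

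We now allow an arbitrary metric space. For sites $s_1,s_2$, let $\delta(x)=\min\{d(x,s_1),d(x,s_2)\}$. TWO-MEDIANS chooses sites that minimize $\sum_i\delta(x_i)$ and then applies step 2 of Mechanism 1. If the minimization is carried out only up to a factor $\beta\ge1$, Li et al. [2020] proved a ratio of $1+2\beta$.

Let $\kappa=(1+\sqrt2)/2$. Our sharper analysis rests on the following inequality.

**Lemma 4.1.** *For every $u\in[0,1]$ there is $\lambda\in[0,1]$ such that, for all $v\in[0,1]$,*
$$\lambda v+(1-\lambda)(1-v)\le\kappa\big(|v-u|+\min\{v,1-v\}\big).$$

*Proof.* By symmetry, assume that $u\le1/2$. Let $w=1-u$ and $\lambda=\min\{1,\kappa w\}$. Let $f(v)$ be the right side minus the left side. Since $f$ is concave on $[0,u]$ and on $[u,1]$, it suffices to check $v\in\{0,u,1\}$.

We always have $f(1)=\kappa w-\lambda\ge0$. If $\lambda=1$, then $f(0)=\kappa u\ge0$ and $f(u)=(\kappa-1)u\ge0$. If $\lambda=\kappa w$, then $f(0)=\kappa-1>0$ and, because $2\kappa+1=2\sqrt2\,\kappa$,
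$$f(u)=2\kappa w^2-(2\kappa+1)w+\kappa=\kappa(\sqrt2\,w-1)^2\ge0.\qquad∎$$

**Theorem 4.2.** *In every metric space, TWO-MEDIANS with $\beta$-approximate sites has approximation ratio at most $\kappa(1+\beta)$. With optimal sites, the ratio is at most $1+\sqrt2$.*

*Proof.* Let $\mathbf o$ be any solution. Each agent pays at least her distance from the nearer of $o_1$ and $o_2$, so $\sum_i\delta(x_i)\le\beta\,\mathrm{SC}(\mathbf o|I)$. If $s_1=s_2$, the social cost of the mechanism is $\sum_i\delta(x_i)$, and we are done.

Otherwise, scale so that $d(s_1,s_2)=1$, and define
$$\pi(x)=\frac{1+d(x,s_1)-d(x,s_2)}2,\qquad r(x)=\frac{d(x,s_1)+d(x,s_2)-1}2.$$
Then $d(x,s_1)=r(x)+\pi(x)$ and $d(x,s_2)=r(x)+1-\pi(x)$. By the triangle inequality, $\pi(x)\in[0,1]$, $r(x)\ge0$, and $|\pi(x)-\pi(x')|\le d(x,x')$.

For the analysis, draw a random $\mathbf z\in Z(\mathbf s)$ as follows. Let $\lambda_j$ be given by Lemma 4.1 for $u=\pi(o_j)$. Set $z_j=s_1$ with probability $\lambda_j$, and $z_j=s_2$ otherwise. For every point $x$,
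$$\mathbb E[d(x,z_j)]\le r(x)+\kappa\big(d(x,o_j)+\min\{\pi(x),1-\pi(x)\}\big)\le\kappa\big(d(x,o_j)+\delta(x)\big).$$
Applying this to each agent and the facility she uses in $\mathbf o$, we obtain
$$\mathbb E[\mathrm{SC}(\mathbf z|I)]\le\kappa(1+\beta)\,\mathrm{SC}(\mathbf o|I).$$
The mechanism returns the best solution in $Z(\mathbf s)$, whose social cost is at most this expectation. ∎

Li et al. showed that the ratio of TWO-MEDIANS is at least $1+\sqrt2$ on the line. Its ratio is therefore exactly $1+\sqrt2$, as they conjectured (arXiv version, Section 4).

## 5 Three or more facilities

Sha et al. [2025] showed that deterministic mechanisms cannot achieve a constant ratio with more than two facilities. We show that randomization does not change this.

**Theorem 5.1.** *For $k\ge3$ facilities and $n\ge5$ agents on the line, every randomized strategyproof mechanism has approximation ratio at least $(n-4)/6$.*

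*Proof.* Let $h=\lfloor(n-3)/2\rfloor$. Instance $I$ consists of

- $h$ agents at $0$ who approve $\{1,2\}$, and $h$ agents at $1$ who approve $\{3\}$;
- agents $a$ and $b$ at $0$, who approve $\{1,3\}$ and $\{2,3\}$, respectively;
- an agent $c$ at $h+1$ who approves $\{1,2\}$, and a copy of $c$ if $n$ is even.

Obtain $I_a$ from $I$ by changing the set of $a$ to $\{1\}$. Obtain $I_b$ from $I$ by changing the set of $b$ to $\{2\}$. In each of the three instances, placing the first three facilities at $(0,h+1,1)$ or at $(h+1,0,1)$ gives social cost $1$. So a mechanism with ratio $\rho$ has expected social cost at most $\rho$ in each.

First, every solution $\mathbf z$ satisfies
$$\mathrm{cost}_a(\mathbf z|I)+\mathrm{cost}_b(\mathbf z|I)\ge1-\mathrm{SC}(\mathbf z|I)/h.\tag{5}$$
Indeed, if $z_1,z_2\le1$, then $c$ pays at least $h$ and the right side is nonpositive. Otherwise, one of $a$ and $b$ pays at least $\min\{1,|z_3|\}\ge1-|z_3-1|$, while the agents at $1$ pay $h|z_3-1|$ in total.

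Second, every solution $\mathbf z$ satisfies
$$\mathrm{cost}_a(\mathbf z|I)=\min\{|z_1|,|z_3|\}\le\mathrm{SC}(\mathbf z|I_a)/h.\tag{6}$$
Indeed, if $|z_1|\le|z_2|$, then the first $h$ agents pay $h|z_1|$ in total. Otherwise, in $I_a$, agent $a$ pays $|z_1|$ and agent $c$ pays at least $h+1-|z_1|$. Hence $\mathrm{SC}(\mathbf z|I_a)\ge h+h|z_3-1|\ge h|z_3|$.

By (6), agent $a$ can secure an expected cost of at most $\rho/h$ in $I$ by reporting $\{1\}$. Symmetrically, so can $b$ by reporting $\{2\}$. Strategyproofness and (5) now give $2\rho/h\ge1-\rho/h$, that is, $\rho\ge h/3\ge(n-4)/6$. ∎

## 6 Conclusion and open problems

We showed that the optimal approximation ratio of deterministic strategyproof mechanisms for two facilities with optional preferences on the line is $2$. This ratio is achieved with two sites that are fixed before any preference is reported.

For general metric spaces, the optimal ratio lies between $2$ and $1+\sqrt2$, and we have not determined it. Our proof that safe pairs exist relies on the order of the line, so trees are a natural next case. Two further questions are whether randomized mechanisms can beat $2$ on the line, and whether a safe pair can be described by a simple explicit rule.

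## References

- H. Chan, A. Filos-Ratsikas, B. Li, M. Li and C. Wang. Mechanism design for facility location problems: A survey. *IJCAI*, 2021.
- Z. Chen, K. C. K. Fong, M. Li, K. Wang, H. Yuan and Y. Zhang. Facility location games with optional preference. *Theoretical Computer Science*, 2020.
- D. Fotakis and C. Tzamos. On the power of deterministic mechanisms for facility location games. *ACM Transactions on Economics and Computation*, 2014.
- X. Geng, W. Liu, G. Qin and Q. Fang. Mechanism design for bridge location with optional preferences. arXiv:2609.39097, 2026.
- P. Kanellopoulos and A. A. Voudouris. Discrete truthful heterogeneous two-facility location: The line and beyond. arXiv:2607.21046, 2026.
- P. Kanellopoulos, A. A. Voudouris and R. Zhang. On discrete truthful heterogeneous two-facility location. *SIAM Journal on Discrete Mathematics*, 2023. arXiv:2109.04234.
- B. Knaster, C. Kuratowski and S. Mazurkiewicz. Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe. *Fundamenta Mathematicae* 14, 1929.
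- M. Li, P. Lu, Y. Yao and J. Zhang. Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio. *IJCAI*, pages 238–245, 2020. arXiv:1907.08918.
- P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. *EC*, 2010.
- A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. *EC*, 2009.
- P. Serafino and C. Ventre. Heterogeneous facility location without money. *Theoretical Computer Science*, 2016.
- X. Sha, S. Bao, H. Chan, V. Chau, K. C. K. Fong and M. Li. Facility location games with optional preferences: A revisit. *AAAI*, 2025.
- H. Yuan, K. Wang, K. C. K. Fong, Y. Zhang and M. Li. Facility location games with optional preference. *ECAI*, 2016.
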